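\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

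\begin{document}

\title[Nonlocal Aw--Rascle--Zhang model with singular kernels]{Existence and weak-strong uniqueness of measure solutions to the nonlocal Aw--Rascle--Zhang model in the full range of Riesz kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the multi-dimensional Aw--Rascle--Zhang system with offset $\nabla K\star\rho$, which is the conservative form of the Euler-alignment system with communication weight $D^2K$. Wo\'znicki and Zatorska constructed global measure solutions when $D^2K$ is bounded and continuous. We construct them, for all data with finite second moments, for a class of singular kernels containing every repulsive Riesz potential of order $s<d$ and every attractive one of order $s<0$. Both thresholds are optimal for solutions of finite interaction energy at positive times. The offset relation holds without any defect. This follows from an inequality which shows that a bound on the total repulsive force prevents concentration of the Riesz energy. We also prove weak-strong uniqueness with respect to Lipschitz solutions. In dimension $d\geq2$ it holds for all of these potentials.
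\end{abstract}

\keywords{Aw--Rascle--Zhang model, Euler-alignment model, Riesz kernel, compensated integrability, measure solutions, weak-strong uniqueness}
\subjclass[2020]{35Q35, 35Q70, 35A01, 35A02, 35B35}

\maketitle

\section{Introduction}

Alignment models describe agents who adjust their velocities to those of their neighbours. In the anticipation dynamics of Shu and Tadmor \cite{ST}, the communication weight is the Hessian of a potential $K$. The corresponding macroscopic model is the Euler-alignment system
\begin{equation}\label{eq:EA}
\left\{\begin{array}{l}
\partial_t\rho+\DIV(\rho u)=0,\\
\partial_t(\rho u)+\DIV(\rho u\otimes u)+\rho\int_{\R^d}D^2K(x-y)(u(x)-u(y))\rho(y)\diff y=0,
\end{array}\right.\quad\text{in }(0,T)\times\R^d.
\end{equation}
In terms of the desired velocity
\begin{equation}\label{eq:wu}
w=u+\nabla K\star\rho,
\end{equation}
it formally becomes a nonlocal version of the Aw--Rascle--Zhang (ARZ) traffic model \cite{AR,Zhang}:
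\begin{equation}\label{eq:ARZ}
\left\{\begin{array}{l}
\partial_t\rho+\DIV(\rho u)=0,\\
\partial_t(\rho w)+\DIV(\rho w\otimes u)=0,
\end{array}\right.\quad\text{in }(0,T)\times\R^d.
\end{equation}

The second formulation uses one derivative of $K$ fewer, so it is the natural one for very singular kernels. The model examples are
\begin{equation}\label{eq:riesz}
K=\kappa g_s,\qquad g_s(x)=\frac{|x|^{-s}}{s}\quad(s\neq0),\qquad g_0(x)=-\log|x|.
\end{equation}
We always take $s>-2$, so that the weight $D^2K$ has a singularity of order $|x|^{-s-2}$. The kernel is repulsive if $\kappa>0$ and attractive if $\kappa<0$. After normalisation, $g_s$ tends to the Dirac mass as $s\to d$. The repulsive kernels therefore connect regular alignment with the local offsets used for pedestrian flow in \cite{ABDM}.

Wo\'znicki and Zatorska \cite[Theorem 2.6]{WZ} obtained global measure solutions to both formulations for $D^2K\in C_b(\R^d)$, by a vanishing viscosity argument. They proved weak-strong uniqueness when $D^2K$ is in addition even, positive semi-definite and Lipschitz \cite[Theorem 2.7]{WZ}. The same conditions on the alignment weight appear in the later weak-strong theorem of \cite{GRSW}. Carrillo, Choi and Tadmor \cite{CCT} treated bounded Lipschitz scalar weights and represented the defect as a variance of Lagrangian velocities, a point of view which we adopt.

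For singular Hessian weights, the closest results are those of Peszek and Poyato \cite{PP1,PP2}; see also \cite{CPSZ}. They solve the kinetic version of \eqref{eq:wu}--\eqref{eq:ARZ} as a gradient flow when $K$ is even and $\lambda$-convex, or an attractive kernel \eqref{eq:riesz} with $s<-1$. In one dimension, Leslie and Tan \cite{LT} cover nonnegative locally integrable weights. At the other end of the scale, the local model was analysed in \cite{CGZ}.

The goal of this paper is to determine how singular the kernel can be. We prove that, for the kernels \eqref{eq:riesz}, measure solutions exist for all data if and only if
\begin{equation}\label{eq:range}
\kappa>0\ \text{ and }\ s<d,\qquad\text{or}\qquad\kappa<0\ \text{ and }\ s<0.
\end{equation}
The existence theorem requires neither homogeneity nor convexity, and it includes all the kernels of \cite{WZ}. The initial density may have atoms and infinite interaction energy.

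The main difficulty is the passage to the limit in $\rho\nabla K\star\rho$ when $s>0$. After the usual symmetrisation \cite{Sch}, this term has the same singularity as the interaction energy, so an energy bound does not exclude concentration on the diagonal. If $w=0$ and $d-2<s<d$, the system is the porous medium equation with fractional pressure, and compactness comes from entropy and $L^p$ estimates \cite{CV,LMS}. For general $w$ those estimates involve $\DIV w$, which is not controlled. We replace them by the stationary inequality
\begin{equation}\label{eq:intro}
(\rho\otimes\rho)\{|x-y|\leq\ell\}\leq C\big(\ell^{s+1}\|\rho\nabla K_1\star\rho\|_{TV}\big)^{\frac{k}{k+1}},\qquad k=\lfloor s\rfloor+1,
\end{equation}
where $K_1$ is the singular part of $K$. The power of $\ell$ exceeds $s$, which is what compactness of the energy requires.

To prove \eqref{eq:intro} we write the force as the divergence of a positive stress and use Serre's compensated integrability \cite{Serre}. These two tools were combined by Alves, Grafakos and Tzavaras \cite{AGT}, and further in \cite{AT}, to gain space-time integrability for the Euler--Riesz system. For a singular measure the determinant of the stress may vanish. We show that $k$ eigenvalues of its local averages are nevertheless bounded below, and we apply Serre's inequality to its $k$-dimensional projections. This argument uses the singularity of $K$ at all scales. We therefore approximate the system by minimising movements \cite{JKO,AGS}, in the spirit of \cite{PP1}, and never smooth the kernel.

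Our second result is weak-strong uniqueness. The relative energy contains the kinetic energy of $w$, the Wasserstein distance as in \cite{FK,WZ}, and the modulated Riesz energy of \cite{Due,Serfaty}. The last two quantities were also combined in \cite{JQWZ}, for repulsive first-order flows. For $d\geq2$ the theorem covers the whole range \eqref{eq:range}. For regular kernels it needs only $D^2K\in L^\infty$, with no sign or symmetry condition.

Three limitations should be stated. As in \cite{WZ}, the momentum equation contains a defect measure, and we remove it only for $d=1$. We do not show that our solutions are inviscid limits. Finally, we recover the form \eqref{eq:EA} for weights of order up to $|x|^{-1}$. Beyond this order the alignment integral need not converge, and our results concern \eqref{eq:wu}--\eqref{eq:ARZ}.

Section \ref{Sec:2} contains the definitions and the main results. Inequality \eqref{eq:intro} and its consequences are proved in Section \ref{Sec:3}. Section \ref{Sec:4} deals with existence and its optimality, starting from a scheme whose solvability is checked in Appendix \ref{App}. Section \ref{Sec:5} is devoted to weak-strong uniqueness.

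\section{Notation, assumptions and main results}\label{Sec:2}

Throughout, $d\geq1$ and $T>0$ are arbitrary. We write $\cP_2(\R^d)$ for the probability measures with finite second moment, equipped with the Wasserstein distance $W_2$. Weak convergence of measures is tested with $C_b$ functions. The norm of $L^2(\diff\rho)$ is $\|\cdot\|_\rho$. Matrices carry the Frobenius norm, and $(\nabla\psi)_{ij}=\partial_j\psi_i$. Integrals with no indicated domain are taken over the whole space. The positive constants $c,C$ may change from line to line.

\begin{Ass}[Initial data]\label{ass:data}
We assume that $\rho_0\in\cP_2(\R^d)$ and $w_0\in L^2(\diff\rho_0;\R^d)$.
\end{Ass}

A \emph{splitting} of the kernel is a decomposition $K=K_0+K_1$ such that
\[
K_0\in C^1(\R^d),\qquad|\nabla K_0(x)|\leq C(1+|x|),\qquad K_1\in C^1(\R^d\setminus\{0\})\text{ is even}.
\]
We set $K_1(0)=\lim_{x\to0}K_1(x)$, which exists in $[-\infty,\infty]$ for all kernels considered here, and $\nabla K_1(0)=0$.

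\begin{Ass}[Kernel]\label{ass:K}
The kernel has a splitting in which $K_1$ is nonnegative, has bounded support, and satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $K_1$ is finite and continuous at the origin, and $|x||\nabla K_1(x)|\to0$ as $x\to0$.
\item[(B)] $K_1(x)=f(|x|)$ with $f$ nonincreasing, and there are $s\in[0,d)$ and $c_0,\ell_0>0$ such that
\[
c_0\leq-\ell^{s+1}f'(\ell)\leq c_0^{-1}\qquad\text{for }0<\ell\leq\ell_0.
\]
\end{enumerate}
\end{Ass}

If $D^2K$ is bounded, then (A) holds with $K_1=0$. For the kernels \eqref{eq:riesz}, let $\chi\geq0$ be a smooth cut-off equal to $1$ near $0$. If $s<0$, then (A) holds with $K_1=\chi(|x|)(\kappa g_s+C)$. If $\kappa>0$ and $0\leq s<d$, then (B) holds with $f(\ell)=\kappa\int_\ell^\infty\chi(\lambda)\lambda^{-s-1}\diff\lambda$.

We say that $\rho$ has \emph{finite energy} if $|K_1(x-y)|+|x-y||\nabla K_1(x-y)|$ is $\rho\otimes\rho$-integrable. For such $\rho$ and every Lipschitz vector field $\xi$ we define
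\[
\cE(\rho)=\frac12\iint K_1(x-y)\diff\rho(x)\diff\rho(y),\qquad
\cF[\rho](\xi)=\frac12\iint(\xi(x)-\xi(y))\cdot\nabla K_1(x-y)\diff\rho(x)\diff\rho(y).
\]
Thus $\cF[\rho]$ is the symmetrised form of $\rho\nabla K_1\star\rho$. For the splitting in Assumption \ref{ass:K} we have
\begin{equation}\label{eq:virialbound}
|x||\nabla K_1(x)|\leq C(1+K_1(x)),
\end{equation}
so that finite energy simply means $\cE(\rho)<\infty$.

\begin{Def}\label{def:sol}
A quadruple $(\rho,w,u,\nu)$ is a measure solution to \eqref{eq:wu}--\eqref{eq:ARZ} on $[0,T]$ with datum $(\rho_0,w_0)$ if the following hold.
\begin{enumerate}
\item $\rho\in C([0,T];\cP_2(\R^d))$, and $\rho_t$ has finite energy for every $t>0$. The fields $u,w$ are Borel, and $(\nu_t)$ is a weakly* measurable family of $\R^{d\times d}$-valued measures. The functions $\|u\|_{\rho_t}$ and $\|\nu_t\|_{TV}$ belong to $L^1(0,T)$, and the first belongs to $L^2(\delta,T)$ for every $\delta>0$. Moreover,
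\[
A(t):=\|w_0\|_{\rho_0}^2-\|w\|^2_{\rho_t}\geq0\qquad\text{for a.e. }t.
\]
\item The continuity equation
\begin{equation}\label{eq:mass}
\int\phi(t)\diff\rho_t-\int\phi(0)\diff\rho_0=\int_0^t\!\int(\partial_t\phi+u\cdot\nabla\phi)\diff\rho_{t'}\diff t'
\end{equation}
holds for all $t$ and all $\phi\in C^1([0,T]\times\R^d)$ with $|\phi|+|\partial_t\phi|\leq C(1+|x|^2)$ and $|\nabla\phi|\leq C(1+|x|)$.
\item The momentum equation
\begin{equation}\label{eq:mom}
\int\psi(t)\cdot w\diff\rho_t-\int\psi(0)\cdot w_0\diff\rho_0
=\int_0^t\Big(\int(\partial_t\psi\cdot w+w\otimes u:\nabla\psi)\diff\rho_{t'}+\int\nabla\psi:\diff\nu_{t'}\Big)\diff t'
\end{equation}
holds for a.e. $t$ and all $\psi\in C^1([0,T]\times\R^d;\R^d)$ with $|\psi|+|\partial_t\psi|\leq C(1+|x|)$ and $|\nabla\psi|\leq C$.
\item For a.e. $t$, the field $F:=w-u-\nabla K_0\star\rho$ satisfies the offset relation
\begin{equation}\label{eq:offset}
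\int\xi\cdot F\diff\rho_t=\cF[\rho_t](\xi)\qquad\text{for all Lipschitz }\xi.
\end{equation}
\item There is a measurable function $B\geq0$ such that
\begin{equation}\label{eq:defect}
\|\nu_t\|_{TV}^2\leq A(t)B(t)\qquad\text{for a.e. }t,
\end{equation}
and the energy inequality
\begin{equation}\label{eq:energy}
\cE(\rho_{t_2})+\frac12\int_{t_1}^{t_2}B\diff t\leq\cE(\rho_{t_1})+\int_{t_1}^{t_2}\Big(\int F\cdot u\diff\rho_t+\tr\nu_t(\R^d)\Big)\diff t
\end{equation}
holds for a.e. $t_1$ and all $t_2\in(t_1,T]$. If $\rho_0$ has finite energy, then $\|u\|_{\rho_t}\in L^2(0,T)$ and $t_1=0$ is allowed.
\end{enumerate}
\end{Def}

The definition does not depend on the splitting; see Remark \ref{rem:split}. In our construction, $A$ and $B$ are the variances of the desired and the actual velocity of the agents at a given position, and $\nu$ is their covariance. Definition 2.5 of \cite{WZ} also has an unsigned defect $\nu$. The bound \eqref{eq:defect} is an additional requirement, and it makes a uniqueness argument in the ARZ variables possible.

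Our main result is the following.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:data} and \ref{ass:K} hold.
\begin{enumerate}
\item There exists a measure solution on $[0,T]$. In case \textup{(B)} with $s>0$ it satisfies
\begin{equation}\label{eq:smoothing}
\iint|x-y|^{-s}\diff\rho_t(x)\diff\rho_t(y)\leq C\,t^{-\frac{s}{s+2}},\qquad0<t\leq T.
\end{equation}
\item If $d=1$, there is such a solution with $\nu=0$. If $K\in C^1(\R^d)$, there is one with $\nu$ symmetric and positive semi-definite.
\item Suppose also that $D^2K_0\in C_b(\R^d)$, $K_1\in C^2(\R^d\setminus\{0\})$ and $|\nabla K_1|+|x||D^2K_1|\leq C$. Then every measure solution solves \eqref{eq:EA} with the same defect. That is, for $u_0=w_0-\nabla K\star\rho_0$, for $\psi$ as in \eqref{eq:mom} and a.e. $t$,
\begin{equation}\label{eq:momEA}
\int\psi(t)\cdot u\diff\rho_t-\int\psi(0)\cdot u_0\diff\rho_0
=\int_0^t\Big(\int(\partial_t\psi\cdot u+u\otimes u:\nabla\psi)\diff\rho_{t'}+\int\nabla\psi:\diff\nu_{t'}-\mathcal A(\psi)\Big)\diff t',
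\end{equation}
where
\[
\mathcal A(\psi)=\iint_{x\neq y}\Big(D^2K_0(x-y)\psi(x)+\frac12D^2K_1(x-y)(\psi(x)-\psi(y))\Big)\cdot(u(x)-u(y))\diff\rho(x)\diff\rho(y).
\]
If $D^2K\in C_b(\R^d)$, the solution can be chosen so that $(\rho,u,\nu)$ also satisfies \cite[Definition 2.4]{WZ}.
\end{enumerate}
\end{thm}

For power laws the range of Theorem \ref{thm:main} cannot be enlarged.

\begin{cor}\label{cor:sharp}
Let $K=\kappa g_s$ with $\kappa\neq0$ and $s>-2$. If \eqref{eq:range} holds, every datum satisfying Assumption \ref{ass:data} has a measure solution on $[0,T]$. Otherwise there is a smooth, compactly supported datum which has none.
\end{cor}

For the second result we take
\begin{equation}\label{eq:Kws}
K=K_0+K_1,\qquad\nabla K_0\text{ Lipschitz},\qquad K_1=\kappa g_s,\qquad-2<s<d,
\end{equation}
with $K_1\equiv0$ if $\kappa=0$. By a \emph{strong solution} we mean a triple $(r,v,\varpi)$ which satisfies
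\begin{equation}\label{eq:strong}
\partial_tr+\DIV(rv)=0,\qquad\partial_t\varpi+(v\cdot\nabla)\varpi=0,\qquad\varpi=v+\nabla(K\star r)
\end{equation}
in the sense of distributions on $(0,T)\times\R^d$ and has the following regularity. The fields $v,\varpi$ are continuous on $[0,T]\times\R^d$ and Lipschitz in $x$, with $|\nabla v|,|\nabla\varpi|\leq\Lambda$. The density $r$ belongs to $C([0,T];\cP_2(\R^d))$, and also to $L^\infty((0,T)\times\R^d)$ if $\kappa\neq0$. Vacuum is allowed. We extend the quadratic form $\cE$ to signed measures by the same formula.

\begin{thm}\label{thm:ws}
Let $K$ be as in \eqref{eq:Kws}. If $\kappa<0$, assume that $s<0$ and $s\leq d-2$. Let $(r,v,\varpi)$ be a strong solution, and let $(\rho,w,u,\nu)$ be any measure solution whose initial density has finite energy. Put
\[
\cH(t)=\|w-\varpi\|^2_{\rho_t}+A(t)+W_2^2(\rho_t,r_t)+|\cE(\rho_t-r_t)|,
\]
where $\cH(0)$ is computed from the data, with $A(0)=0$. Then
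\[
\cH(t)+\int_0^t\big(\|u-v\|_{\rho_{t'}}^2+B\big)\diff t'\leq C\,\cH(0)\qquad\text{for a.e. }t\in(0,T).
\]
The constant depends only on $d,s,\kappa,T,\Lambda,\|D^2K_0\|_\infty$ and, if $\kappa\neq0$, on $\|r\|_\infty$.
\end{thm}

\begin{cor}
If in Theorem \ref{thm:ws} the two solutions have the same datum, then $\rho_t=r_t$ for all $t$. Moreover, for a.e. $t$ we have $\nu_t=0$, and $u=v$, $w=\varpi$ hold $\rho_t$-a.e.
\end{cor}

\begin{rem}
The only kernels in \eqref{eq:range} left out of Theorem \ref{thm:ws} are the attractive ones with $d=1$ and $-1<s<0$. We do not decide uniqueness for them. In this case the formal linearisation at a constant state has the unbounded growth rate $c|\zeta|^{1+s}$ at frequency $\zeta$.
\end{rem}

\section{Auxiliary propositions in the space of measures}\label{Sec:3}

We first recall two known results.

\begin{prop}[Theorem 8.2.1, \cite{AGS}]\label{prop:super}
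Let $\rho\in C([t_1,t_2];\cP_2(\R^d))$ solve the continuity equation with a Borel field $u$ such that $\|u\|_{\rho_t}\in L^2(t_1,t_2)$. Then there is a random absolutely continuous path $Z$ such that $\Law(Z_t)=\rho_t$ for all $t$ and, almost surely, $\dot Z_t=u(t,Z_t)$ for a.e. $t$.
\end{prop}

Let $\Psi(t,x,y)$ be of class $C^1$. Suppose that $\Psi$ and $\partial_t\Psi$ grow at most quadratically in $(x,y)$, and $\nabla_{x,y}\Psi$ at most linearly. Using two independent copies of $Z$, we see that every measure solution satisfies
\begin{equation}\label{eq:chain}
\Big[\iint\Psi\diff\rho_t\diff\rho_t\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\iint\big(\partial_t\Psi+u(x)\cdot\nabla_x\Psi+u(y)\cdot\nabla_y\Psi\big)\diff\rho_t\diff\rho_t\diff t
\end{equation}
for $t_1>0$, and by continuity also for $t_1=0$.

\begin{rem}\label{rem:split}
Two splittings differ by an even function $J\in C^1(\R^d)$ whose gradient grows at most linearly. Moving $J$ from $K_0$ to $K_1$ adds $\int\xi\cdot(\nabla J\star\rho_t)\diff\rho_t$ to both sides of \eqref{eq:offset}. By \eqref{eq:chain} with $\Psi=\frac12J(x-y)$, it also turns \eqref{eq:energy} into an equivalent inequality.
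\end{rem}

\begin{prop}[Section 2, \cite{Serre}]\label{prop:serre}
Let $k\geq2$, and let $S$ be a smooth, compactly supported field of symmetric positive semi-definite $k\times k$ matrices on $\R^k$. Then
\[
\int_{\R^k}(\det S)^{\frac1{k-1}}\diff y\leq C_k\|\DIV S\|_{L^1}^{\frac k{k-1}}.
\]
\end{prop}

Multiplying by a cut-off $\chi(|y|/R)$ and letting $R\to\infty$, we may replace compact support by $S\in L^1$.

The next lemma provides the ellipticity needed to apply this inequality. We denote by $\lambda_1\geq\dots\geq\lambda_d$ the eigenvalues of a symmetric matrix. In double integrals we write $z=x-y$.

\begin{lem}\label{lem:elliptic}
Let $0\leq s<d$ and $k=\lfloor s\rfloor+1$. Let $\mu$ be a finite positive measure without atoms, concentrated on a cube of side $\ell$, with $\iint|z|^{-s}\diff\mu\diff\mu<\infty$. Then
\[
M:=\iint\frac{z\otimes z}{|z|^{s+2}}\diff\mu(x)\diff\mu(y)\qquad\text{satisfies}\qquad\lambda_k(M)\geq c(d,s)\,\ell^{-s}\mu(\R^d)^2.
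\]
\end{lem}

\begin{proof}
Write $z=z'+z''$, where $z'$ is the orthogonal projection of $z$ onto the span of the first $k-1$ eigenvectors of $M$. Split the frequency $\zeta$ in the same way. For $p,q>0$ set
\[
I(p,q)=\iint e^{-p|z'|^2-q|z''|^2}\diff\mu\diff\mu
=c\,p^{-\frac{k-1}2}q^{-\frac{d-k+1}2}\int e^{-\frac{|\zeta'|^2}{4p}-\frac{|\zeta''|^2}{4q}}|\hat\mu(\zeta)|^2\diff\zeta.
\]
The second expression shows that $p^{(k-1)/2}I(p,q)$ is nondecreasing in $p$. Since $k-1\leq s$, the same holds for $p^{s/2}I(p,q)$. Hence $J(p)=p^{s/2}I(p,p)$ satisfies
\[
J'(p)\geq p^{s/2}(\partial_qI)(p,p)=-p^{s/2}\iint|z''|^2e^{-p|z|^2}\diff\mu\diff\mu.
\]
We have $p^{s/2}e^{-p|z|^2}\leq C|z|^{-s}$, and the diagonal is $\mu\otimes\mu$-null. By dominated convergence, $J(p)\to0$ as $p\to\infty$. Integrating the last inequality over $(\ell^{-2},\infty)$ gives
\[
e^{-d}\ell^{-s}\mu(\R^d)^2\leq J(\ell^{-2})\leq\Gamma\big(1+\tfrac s2\big)\iint\frac{|z''|^2}{|z|^{s+2}}\diff\mu\diff\mu.
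\]
The last integral equals $\lambda_k(M)+\dots+\lambda_d(M)$, which is at most $d\lambda_k(M)$.
\end{proof}

In the rest of this section we use the splitting from Assumption \ref{ass:K}. For a probability measure of finite energy, let
\[
N(\rho)=\sup\big\{\cF[\rho](\xi):\ \xi\text{ Lipschitz},\ |\xi|\leq1\big\}\in[0,\infty]
\]
be the total variation of the force. We can now prove \eqref{eq:intro}.

\begin{prop}\label{prop:nonconc}
Assume \textup{(B)}, and let $k=\lfloor s\rfloor+1$ and $\ell_1=\ell_0/\sqrt d$. Every probability measure $\rho$ of finite energy satisfies
\begin{equation}\label{eq:nonconc}
(\rho\otimes\rho)\{|x-y|\leq\ell\}\leq C(d,s,c_0)\big(\ell^{s+1}N(\rho)\big)^{\frac k{k+1}},\qquad0<\ell\leq\ell_1.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $N=N(\rho)$ is finite. Since $K_1(0)=\infty$, the measure $\rho$ has no atoms.

\underline{Step 1: the stress and its projections.} Define the finite, positive semi-definite, matrix-valued measure
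\[
\Sigma=\frac12\iint\frac{-f'(|z|)}{|z|}\,z\otimes z\,\Big(\int_0^1\delta_{y+\theta z}\diff\theta\Big)\diff\rho(x)\diff\rho(y).
\]
By the fundamental theorem of calculus, $\cF[\rho](\xi)=-\int\nabla\xi:\diff\Sigma$ for every Lipschitz $\xi$ of class $C^1$. Let $P:\R^d\to\R^k$ be the projection onto $k$ of the coordinates, and let $\Sigma_P$ be the image of the measure $P\Sigma P^T$ under $P$. Testing with $\xi(x)=P^T\varphi(Px)$, where $\varphi\in C^1_c(\R^k;\R^k)$, gives $\|\DIV\Sigma_P\|_{TV}\leq N$.

Convolve $\Sigma_P$ with a smooth, compactly supported probability density which is at least $c\ell^{-k}$ on $[-\ell,\ell]^k$. The resulting field $S$ is smooth, integrable and positive semi-definite, and $\|\DIV S\|_{L^1}\leq N$.

Partition $\R^d$ into a grid of half-open cubes $Q$ of side $\ell$. Let $M_Q$ be the matrix of Lemma \ref{lem:elliptic} for $\mu=\rho|_Q$. In the definition of $\Sigma$, keep only the pairs $x,y$ lying in a common cube. The segment joining them stays in that cube, and $|z|\leq\ell_0$. Condition (B) therefore gives, in the sense of quadratic forms,
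\begin{equation}\label{eq:Slower}
S\geq c\,\ell^{-k}\sum_Q\mathbf 1_{PQ}\,PM_QP^T.
\end{equation}

\underline{Step 2: the case $k\geq2$.} By Minkowski's determinant inequality, $\det^{1/k}$ is superadditive on positive semi-definite $k\times k$ matrices. Hence so is $\det^{1/(k-1)}$. From \eqref{eq:Slower} and Proposition \ref{prop:serre} we obtain
\[
\ell^{-\frac k{k-1}}\sum_Q\det(PM_QP^T)^{\frac1{k-1}}\leq CN^{\frac k{k-1}}.
\]
The sum of $\det(PM_QP^T)$ over the $\binom dk$ coordinate projections is the $k$-th elementary symmetric function of the eigenvalues of $M_Q$. In particular, it is at least $\lambda_k(M_Q)^k$. Summing over $P$ and using Lemma \ref{lem:elliptic}, we get
\[
\sum_Q\rho(Q)^{\frac{2k}{k-1}}\leq C(\ell^{s+1}N)^{\frac k{k-1}}.
\]
Jensen's inequality with the weights $\rho(Q)$ then yields
\begin{equation}\label{eq:cubes}
\sum_Q\rho(Q)^2\leq\Big(\sum_Q\rho(Q)^{\frac{2k}{k-1}}\Big)^{\frac{k-1}{k+1}}\leq C(\ell^{s+1}N)^{\frac k{k+1}}.
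\end{equation}

\underline{Step 3: the case $k=1$ and conclusion.} If $k=1$, then $S$ is an integrable function on $\R$, so $\|S\|_\infty\leq\|S'\|_{L^1}\leq N$. By \eqref{eq:Slower}, every diagonal entry of every $M_Q$ is at most $C\ell N$. Lemma \ref{lem:elliptic} gives
\[
\sum_Q\rho(Q)^2\leq\sup_Q\rho(Q)\leq C(\ell^{s+1}N)^{1/2}.
\]
This is the same bound as in \eqref{eq:cubes}. Finally, points at distance at most $\ell$ lie in equal or adjacent cubes. The left-hand side of \eqref{eq:nonconc} is therefore at most $3^d\sum_Q\rho(Q)^2$.
\end{proof}

\begin{cor}\label{cor:compact}
Let Assumption \ref{ass:K} hold.
\begin{enumerate}
\item There is $\beta\in(0,1)$ such that $\cE(\rho)\leq C(1+N(\rho))^\beta$ for every probability measure of finite energy. In case \textup{(B)} with $s>0$ one can take $\beta=s/(s+1)$.
\item Let $I$ be a bounded interval, and let $(\rho^j_t)_{t\in I}$ be measurable families of probability measures of finite energy. Suppose that $\rho_t^j\rightharpoonup\rho_t$ for every $t$, and that $N(\rho^j_t)\leq N_j(t)$ with $N_j$ bounded in $L^1(I)$. Then $\rho_t$ has finite energy for a.e. $t$, and for every Lipschitz $\xi$
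\[
\cE(\rho^j_t)\to\cE(\rho_t),\qquad\cF[\rho^j_t](\xi)\to\cF[\rho_t](\xi)\qquad\text{in }L^1(I).
\]
In particular, this applies to sequences which do not depend on $t$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (A), the integrands of $\cE$ and $\cF[\cdot](\xi)$ are bounded and continuous on $\R^{2d}$. Both claims follow, with $\beta=1/2$.

In case (B), put $\bar s=s$ if $s>0$ and $\bar s=1/4$ if $s=0$. Both integrands are continuous off the diagonal and bounded by $C|z|^{-\bar s}$. The number $\gamma=(s+1)k/(k+1)$ is larger than $\bar s$, because $\gamma-s=(k-s)/(k+1)$. Summing \eqref{eq:nonconc} over dyadic shells gives
\begin{equation}\label{eq:tail}
\iint_{|z|<\ell}|z|^{-\bar s}\diff\rho\diff\rho\leq C\ell^{\gamma-\bar s}N(\rho)^{\frac k{k+1}},\qquad0<\ell\leq\ell_1.
\end{equation}
The integral over $|z|\geq\ell$ is at most $\ell^{-\bar s}$. The choice $\ell=\ell_1(1+N(\rho))^{-1/(s+1)}$ proves (1) with $\beta=\bar s/(s+1)$.

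To prove (2), integrate \eqref{eq:tail} for $\rho^j_t$ over $I$. The result is at most $C\ell^{\gamma-\bar s}$, uniformly in $j$. The function $|z|^{-\bar s}\mathbf 1_{|z|<\ell}$, with the value $\infty$ at $0$, is lower semicontinuous. By Fatou's lemma the same bound holds for $\rho_t$.

Now multiply the two integrands by a continuous function of $z$, with values in $[0,1]$, which vanishes near $0$ and equals $1$ for $|z|\geq\ell$. The products are bounded and continuous, so their integrals converge in $L^1(I)$. The error is $O(\ell^{\gamma-\bar s})$ in $L^1(I)$, and we let $\ell\to0$.
\end{proof}

\section{The approximate scheme and its convergence}\label{Sec:4}

We fix the splitting from Assumption \ref{ass:K} and the exponent $\beta$ from Corollary \ref{cor:compact}. Set $\alpha=\beta/(2-\beta)<1$ and choose $a\in(\alpha,1)$. In case (B) with $s>0$ we have $\alpha=s/(s+2)$. The agents are described by random vectors, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\PP)$.

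Let $X^{\rm in}$ have law $\rho_0$. The desired velocity $\omega=w_0(X^{\rm in})$ will not change in time. The time step is $\tau=T/j$, where $j\in\mathbb N$. If $\rho_0$ has finite energy, we put $X^0=X^{\rm in}$. Otherwise we add to $X^{\rm in}$ an independent standard Gaussian vector multiplied by $\eps_\tau=\tau^{a/(2d)}$. The law of the sum has density at most $\eps_\tau^{-d}$, and $K_1\in L^1(\R^d)$. In both cases $\rho^0=\Law(X^0)$ satisfies
\begin{equation}\label{eq:init}
\tau^a\cE(\rho^0)\leq C\tau^{a/2}.
\end{equation}

Given $X^n$ with law $\rho^n$, we set
\[
b^n=\omega-(\nabla K_0\star\rho^n)(X^n),\qquad
\Phi_n(h,Y)=\frac{\|Y-X^n\|^2}{2h}-\langle b^n,Y-X^n\rangle+\cE(\Law Y),
\]
and let $X^{n+1}$ minimise $\Phi_n(\tau,\cdot)$. The minimum is taken over all joint laws of $(\omega,X^n,Y)$ with $Y\in L^2(\PP)$ and with the prescribed law of $(\omega,X^n)$. The probability space is extended when necessary.

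\begin{prop}\label{prop:scheme}
The scheme is well defined, and for each $n$ the following hold.
\begin{enumerate}
\item For $0<h\leq\tau$, the functional $\Phi_n(h,\cdot)$ has a minimiser. Every minimiser $Y$ has a law of finite energy and satisfies
\begin{equation}\label{eq:EL}
\Big\langle\xi(Y),\,b^n-\frac{Y-X^n}h\Big\rangle=\cF[\Law Y](\xi)\qquad\text{for all Lipschitz }\xi.
\end{equation}
In particular, $N(\Law Y)\leq\|b^n-(Y-X^n)/h\|$.
\item There is a measurable function $G_n$ such that, for a.e. $h\in(0,\tau)$, every minimiser satisfies $\|Y-X^n\|=hG_n(h)$. Moreover,
\begin{equation}\label{eq:DG}
\Phi_n(\tau,X^{n+1})+\frac12\int_0^\tau G_n^2\diff h\leq\cE(\rho^n).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix \ref{App}.
\end{proof}

Let $X^\tau_t$ be the piecewise affine path with $X^\tau_{n\tau}=X^n$. For $t\in(n\tau,(n+1)\tau]$ we put
\[
\bar t=(n+1)\tau,\quad\underline X^\tau_t=X^n,\quad\overline X{}^\tau_t=X^{n+1},\quad\bar\rho^\tau_t=\rho^{n+1},\quad b^\tau_t=b^n,\quad G^\tau(t)=G_n(t-n\tau).
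\]

\begin{lem}\label{lem:apriori}
Uniformly in $\tau$ and $t\in(0,T]$,
\[
\|\underline X^\tau_t\|+\|\overline X{}^\tau_t\|+\|b^\tau_t\|\leq C,\qquad
\int_0^Tt^a\|\dot X^\tau_t\|^2\diff t\leq C,\qquad
\cE(\bar\rho^\tau_t)\leq Ct^{-\alpha}+C\tau^{a/2}t^{-a}.
\]
If $\rho_0$ has finite energy, the second bound holds without the weight $t^a$.
\end{lem}

\begin{proof}
Write $E_n=\cE(\rho^n)$, $F^n=b^n-(X^{n+1}-X^n)/\tau$ and $\theta_n=(n+1)\tau$. Inequality \eqref{eq:DG} and the growth of $\nabla K_0$ give
\begin{equation}\label{eq:step}
E_{n+1}+\frac\tau2\|F^n\|^2\leq E_n+\frac\tau2\|b^n\|^2,\qquad\|b^n\|\leq C(1+\|X^n\|).
\end{equation}
We have $N(\rho^{n+1})\leq\|F^n\|$ and $2/(2-\beta)=1+\alpha$. Corollary \ref{cor:compact}(1) and Young's inequality therefore yield
\[
(\theta_{n+1}^a-\theta_n^a)E_{n+1}\leq C\tau\theta_n^{a-1}\big(1+\|F^n\|^\beta\big)\leq\frac\tau4\theta_n^a\|F^n\|^2+C\tau\theta_n^{a-1-\alpha}.
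\]
Add this to the first inequality in \eqref{eq:step} multiplied by $\theta_n^a$, and sum over $n<m$. Using $a>\alpha$ and \eqref{eq:init}, we obtain
\begin{equation}\label{eq:weighted}
\theta_m^aE_m+\frac14\sum_{n<m}\tau\theta_n^a\|F^n\|^2\leq C\tau^{a/2}+C(m\tau)^{a-\alpha}+\frac12\sum_{n<m}\tau\theta_n^a\|b^n\|^2.
\end{equation}
Since $a<1$, the Cauchy--Schwarz inequality now gives
\[
\|X^m-X^0\|^2\leq\Big(\sum_{n<m}\tau\theta_n^{-a}\Big)\Big(\sum_{n<m}\tau\theta_n^a\|b^n-F^n\|^2\Big)\leq C+C\sum_{n<m}\tau\|X^n\|^2.
\]
The discrete Gr\"onwall lemma bounds $\|X^m\|$ for $m\tau\leq T$. The three estimates then follow from \eqref{eq:step} and \eqref{eq:weighted}. For the last assertion, sum \eqref{eq:step} without weights.
\end{proof}

\begin{lem}\label{lem:conv}
Along a subsequence, the pairs $(\omega,X^\tau)$ can be realised on one probability space so that they converge almost surely in $\R^d\times C([0,T];\R^d)$. The limit, denoted by $(\omega,X)$, has the following properties.
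\begin{enumerate}
\item The paths of $X$ are absolutely continuous, and $\dot X^\tau\rightharpoonup\dot X$ in $L^2(t^a\diff t\otimes\PP)$. The laws $\rho_t=\Law(X_t)$ start from $\rho_0$ and satisfy $\cE(\rho_t)\leq Ct^{-\alpha}$. Moreover, $\omega=w_0(X_0)$.
\item With $b_t=\omega-(\nabla K_0\star\rho_t)(X_t)$, for a.e. $t$ we have
\begin{equation}\label{eq:limEL}
\langle\xi(X_t),b_t-\dot X_t\rangle=\cF[\rho_t](\xi)\qquad\text{for all Lipschitz }\xi.
\end{equation}
\item For every $t>0$, we have $\underline X^\tau_t\to X_t$, $\overline X{}^\tau_t\to X_t$ and $b^\tau_t\to b_t$ strongly in $L^2(\PP)$.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{Step 1: compactness.} Since $a<1$, the paths $x$ with $|x_0|^2+\int_0^Tt^a|\dot x_t|^2\diff t\leq R$ form a relatively compact subset of $C([0,T];\R^d)$. By Lemma \ref{lem:apriori}, the laws of $(\omega,X^\tau)$ are tight. Skorokhod's theorem gives almost surely convergent copies $(\omega^\tau,X^\tau)$. All the $\omega^\tau$ have the same law, so they also converge in $L^2(\PP)$. Claim (1) follows from Lemma \ref{lem:apriori} and the weak lower semicontinuity of $\cE$.

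The vectors $\underline X^\tau_t$ and $\overline X{}^\tau_t$ are bounded in $L^2(\PP)$ and converge to $X_t$ almost surely. Hence $\nabla K_0\star\Law(\underline X^\tau_t)\to\nabla K_0\star\rho_t$ locally uniformly. Thus the convergences in (3) hold almost surely and weakly in $L^2(\PP)$.

\underline{Step 2: the offset relation.} By \eqref{eq:EL},
\[
\langle\xi(\overline X{}^\tau_t),b^\tau_t-\dot X^\tau_t\rangle=\cF[\bar\rho^\tau_t](\xi),\qquad N(\bar\rho^\tau_t)\leq\|b^\tau_t-\dot X^\tau_t\|.
\]
Corollary \ref{cor:compact}(2) shows that, for every $\delta>0$ and every Lipschitz $\xi$,
\begin{equation}\label{eq:L1}
\cE(\bar\rho^\tau_t)\to\cE(\rho_t),\qquad\cF[\bar\rho^\tau_t](\xi)\to\cF[\rho_t](\xi)\qquad\text{in }L^1(\delta,T).
\end{equation}
If $\xi\in C^1_c$, then $\xi(\overline X{}^\tau)\to\xi(X)$ strongly in $L^2(\diff t\otimes\PP)$. We obtain \eqref{eq:limEL} for this $\xi$ and a.e. $t$. By separability, the exceptional set can be chosen independently of $\xi\in C_c^1$. Every Lipschitz field is a pointwise limit of $C_c^1$ fields with uniformly bounded Lipschitz constants. Dominated convergence proves (2).

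\underline{Step 3: strong convergence.} Taking $\xi=\id$ in \eqref{eq:EL} gives
\[
\|X^{n+1}\|^2-\|X^n\|^2\leq2\langle X^{n+1},X^{n+1}-X^n\rangle=2\tau\big(\langle X^{n+1},b^n\rangle-\cF[\rho^{n+1}](\id)\big).
\]
The same choice in \eqref{eq:limEL} gives
\[
\|X_t\|^2-\|X_0\|^2=2\int_0^t\big(\langle X,b\rangle-\cF[\rho_{t'}](\id)\big)\diff t'.
\]
By \eqref{eq:virialbound} and Lemma \ref{lem:apriori}, $|\cF[\bar\rho^\tau_t](\id)|\leq Ct^{-a}$. So for $\xi=\id$ the second convergence in \eqref{eq:L1} holds in $L^1(0,T)$.

Let $e(t)=\limsup_{\tau\to0}\|\overline X{}^\tau_t-X_t\|^2$. We sum the discrete inequality and subtract the identity. The weak convergences, the convergence $\|X^0\|\to\|X_0\|$ and Fatou's lemma give
\[
e(t)\leq2\int_0^t\limsup_{\tau\to0}\,\langle\overline X{}^\tau-X,b^\tau-b\rangle\diff t'.
\]
We also have
\[
|b_t^\tau-b_t|\leq|\omega^\tau-\omega|+C|\underline X^\tau_t-X_t|+C(1+|X_t|).
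\]
By dominated convergence, the positive part of $|b^\tau_t-b_t|-|\omega^\tau-\omega|-C|\underline X^\tau_t-X_t|$ therefore tends to $0$ in $L^2(\PP)$. Since $\|\overline X{}^\tau_t-\underline X^\tau_t\|^2\leq C\tau^{1-a}$, it follows that $\limsup\|b_t^\tau-b_t\|^2\leq Ce(t)$. Thus the bounded function $e$ satisfies $e(t)\leq C\int_0^te$. Hence $e=0$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (Part 1)]
Conditioning on $(t,X_t)$ with respect to $\diff t\otimes\PP$, we find Borel fields $w,u$ such that
\[
w(t,X_t)=\E[\omega\,|\,X_t],\qquad u(t,X_t)=\E[\dot X_t\,|\,X_t]\qquad\text{for a.e. }t.
\]
For Borel sets $O\subset\R^d$ we define
\[
\nu_t(O)=\E\big[\mathbf 1_O(X_t)\,(\omega-w(t,X_t))\otimes(\dot X_t-u(t,X_t))\big],\qquad B(t)=\|\dot X_t-u(t,X_t)\|^2.
\]
Then $A(t)=\|\omega-w(t,X_t)\|^2\geq0$, and \eqref{eq:defect} is the Cauchy--Schwarz inequality. The required regularity and \eqref{eq:smoothing} follow from Lemmas \ref{lem:apriori} and \ref{lem:conv}. We obtain \eqref{eq:mass} and \eqref{eq:mom} by differentiating $\phi(t,X_t)$ and $\omega\cdot\psi(t,X_t)$ and taking expectations. Relation \eqref{eq:offset} is \eqref{eq:limEL}.

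It remains to prove \eqref{eq:energy}. We first claim that
\begin{equation}\label{eq:slope}
\liminf_{\tau\to0}G^\tau(t)\geq\|u\|_{\rho_t}\qquad\text{for a.e. }t.
\end{equation}
Fix a time $t$ at which \eqref{eq:limEL} holds and at which Proposition \ref{prop:scheme}(2) applies, with $h=t-n\tau$, for every $\tau$ in the sequence. Almost every $t$ has these properties. We may assume that the lower limit is finite, and we pass to a subsequence attaining it. Let $Y^\tau$ be a corresponding minimiser and $U^\tau=(Y^\tau-\underline X^\tau_t)/h$.

The norms $\|U^\tau\|=G^\tau(t)$ are bounded. Hence $\|Y^\tau-\underline X^\tau_t\|\to0$, and $N(\Law Y^\tau)$ is bounded. For $\xi\in C_c^1$, equation \eqref{eq:EL} and Corollary \ref{cor:compact}(2) give
\[
\langle\xi(Y^\tau),U^\tau\rangle=\langle\xi(Y^\tau),b^\tau_t\rangle-\cF[\Law Y^\tau](\xi)\longrightarrow\langle\xi(X_t),b_t\rangle-\cF[\rho_t](\xi)=\int\xi\cdot u\diff\rho_t.
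\]
Thus $\int\xi\cdot u\diff\rho_t\leq\|\xi\|_{\rho_t}\liminf G^\tau(t)$, and \eqref{eq:slope} follows by density.

Summing \eqref{eq:DG}, we have
\[
\cE(\bar\rho^\tau_{t_2})+\frac12\int_{\bar t_1}^{\bar t_2}\big(\|\dot X^\tau\|^2+(G^\tau)^2\big)\diff t\leq\cE(\bar\rho^\tau_{t_1})+\int_{\bar t_1}^{\bar t_2}\langle b^\tau,\dot X^\tau\rangle\diff t.
\]
By \eqref{eq:L1}, along a further subsequence $\cE(\bar\rho^\tau_{t_1})\to\cE(\rho_{t_1})$ for a.e. $t_1$. If $\rho_0$ has finite energy, we may also start the sum at $n=0$, where $\rho^0=\rho_0$. On the right-hand side we use the strong convergence of $b^\tau$. On the left-hand side we use lower semicontinuity, \eqref{eq:slope} and Fatou's lemma. The result is
\[
\cE(\rho_{t_2})+\frac12\int_{t_1}^{t_2}\big(\|\dot X_t\|^2+\|u\|_{\rho_t}^2\big)\diff t\leq\cE(\rho_{t_1})+\int_{t_1}^{t_2}\langle b_t,\dot X_t\rangle\diff t.
\]
This is \eqref{eq:energy}, because
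\[
\|\dot X_t\|^2=\|u\|^2_{\rho_t}+B(t),\qquad\langle b_t,\dot X_t\rangle=\int(F+u)\cdot u\diff\rho_t+\tr\nu_t(\R^d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (Part 2)]
Let $d=1$. As in the theory of sticky particles \cite{NS}, we work with monotone maps. Take $(0,1)$ with Lebesgue measure as the probability space, and denote its points by $m$. Let $X^{\rm in}$ be the quantile function of $\rho_0$, and replace the Gaussian perturbation by $\eps_\tau m$. This preserves \eqref{eq:init}.

We minimise $\Phi_n$ only over nondecreasing $Y\in L^2(0,1)$. Proposition \ref{prop:scheme} remains true, as shown in Appendix \ref{App}, and so does everything deduced from it. When applying Skorokhod's theorem we keep $m$ as an additional component. Quantile functions converge at the continuity points of their limit. Hence $X_t=\mathsf q_t(m)$ almost surely, where $\mathsf q_t$ is the quantile function of $\rho_t$.

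For a.e. $t$, the quotients $(\mathsf q_{t+h}-\mathsf q_t)/h$ converge in $L^2(0,1)$ as $h\to0$, and their limit represents $\dot X_t$. On an interval where $\mathsf q_t$ is constant, they are nondecreasing for $h>0$ and nonincreasing for $h<0$. So the limit is constant there. Outside these countably many intervals, $\mathsf q_t$ is injective. Thus $\dot X_t$ is a function of $X_t$, which gives $B=0$ and $\nu=0$.

Now let $d$ be arbitrary and $K\in C^1(\R^d)$. We use the unconstrained scheme with $K_1=0$. Then $X^{n+1}=X^n+\tau b^n$, and in the limit
\begin{equation}\label{eq:ode}
\dot X_t=\omega-(\nabla K\star\rho_t)(X_t).
\end{equation}
Hence $\dot X_t-u(t,X_t)=\omega-w(t,X_t)$, and $\nu_t$ is symmetric and positive semi-definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (Part 3)]
Since $\nabla K_1$ is bounded and odd, \eqref{eq:offset} says that $w=u+\nabla K\star\rho$ holds $\rho_t$-a.e. Put
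\[
q_\eps(z)=\nabla K_0(z)+\big(1-\chi(|z|/\eps)\big)\nabla K_1(z),\qquad F_\eps=q_\eps\star\rho.
\]
Applying \eqref{eq:chain} to $\Psi=\psi(t,x)\cdot q_\eps(x-y)$ gives
\begin{align*}
\Big[\int\psi\cdot F_\eps\diff\rho\Big]_0^t={}&\int_0^t\!\int(\partial_t\psi\cdot F_\eps+F_\eps\otimes u:\nabla\psi)\diff\rho\diff t'\\
&+\int_0^t\!\iint\psi(x)\cdot\nabla q_\eps(x-y)(u(x)-u(y))\diff\rho\diff\rho\diff t'.
\end{align*}
The part of $\nabla q_\eps$ coming from $K_1$ is even and bounded by $C/|z|$, uniformly in $\eps$. In this part we may replace $\psi(x)$ by $\frac12(\psi(x)-\psi(y))$. Its integrand is then bounded by $C|u(x)-u(y)|$ and vanishes on the diagonal. We let $\eps\to0$ by dominated convergence and subtract the result from \eqref{eq:mom}. This proves \eqref{eq:momEA}.

If $D^2K\in C_b(\R^d)$, take the solution satisfying \eqref{eq:ode}. Let $V=\dot X$, and let primes denote an independent copy. Then
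\[
\dot V=-\E'\big[D^2K(X-X')(V-V')\big],\qquad\|V_t\|^2=\|u\|_{\rho_t}^2+\tr\nu_t(\R^d).
\]
Consequently $\frac{\diff}{\diff t}\|V\|^2\leq4\|D^2K\|_\infty\|V\|^2$. If $D^2K$ is even and positive semi-definite, symmetrisation and Jensen's inequality give instead
\[
\frac{\diff}{\diff t}\|V\|^2\leq-\iint(u(x)-u(y))\cdot D^2K(x-y)(u(x)-u(y))\diff\rho_t\diff\rho_t.
\]
After integration, these are the two energy inequalities of \cite[Definition 2.4]{WZ}. The remaining bounds in that definition follow from them and from $\rho\in C([0,T];\cP_2(\R^d))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Under \eqref{eq:range}, Assumption \ref{ass:K} holds and Theorem \ref{thm:main} applies.

Let $s\geq d$. Any probability measure $\rho$ charges some unit cube. Subdividing this cube and using the Cauchy--Schwarz inequality, we get $(\rho\otimes\rho)\{|z|\leq\ell\}\geq c\ell^d$ for $\ell\leq1$. Hence $\iint|z|^{-s}\diff\rho\diff\rho=\infty$. No probability measure has finite energy, and so there is no solution.

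Let $\kappa<0$ and $0\leq s<d$. We use the virial argument familiar from the Keller--Segel model, with the splitting $K_1=K$. Take $w_0=0$, so that $A\geq0$ forces $w=0$. For $t>0$ the measure $\rho_t$ has finite energy, and hence no atoms. Put $m_2(t)=\int|x|^2\diff\rho_t$. By \eqref{eq:mass}, \eqref{eq:offset} and Jensen's inequality,
\[
m_2'=-2\cF[\rho_t](\id)=-|\kappa|\iint|z|^{-s}\diff\rho_t\diff\rho_t\leq-|\kappa|(2m_2)^{-s/2}\leq-|\kappa|(2m_2(0))^{-s/2}.
\]
Thus $|\kappa|T\leq m_2(0)(2m_2(0))^{s/2}$. This fails for smooth $\rho_0$ supported close enough to the origin.
\end{proof}

\begin{rem}
The exponent in \eqref{eq:smoothing} is optimal. Take $K=g_s$ with $0<s<d$, $\rho_0=\delta_0$ and $w_0=0$. The same virial identity and \eqref{eq:smoothing} give $m_2(t)\leq Ct^{2/(s+2)}$. Jensen's inequality then gives the reverse of \eqref{eq:smoothing}, with another constant.
\end{rem}

\section{Stability with respect to the data and weak-strong uniqueness}\label{Sec:5}

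We begin with a commutator estimate. For $s\geq d-2$ it is known in a stronger form \cite{Due,Serfaty}, and we include a short proof for measures. For $s<d-2$, the estimate of \cite{NRS} requires more than Lipschitz regularity of the vector field. We avoid this by allowing a Wasserstein term on the right-hand side.

\begin{prop}\label{prop:comm}
Let $-2<s<d$, and let $\rho,r\in\cP_2(\R^d)$ have finite energy for the kernel $g_s$, with $r\in L^\infty$. Let $v$ be a vector field with $|\nabla v|\leq\Lambda$. Put
\[
\eta=\rho-r,\qquad\cQ(\eta)=\iint g_s(x-y)\diff\eta\diff\eta,\qquad H(x,y)=(v(x)-v(y))\cdot\nabla g_s(x-y).
\]
Then $\cQ(\eta)\geq0$ and
\begin{equation}\label{eq:comm}
\Big|\iint H\diff\eta\diff\eta\Big|\leq C\big(\cQ(\eta)+W_2^2(\rho,r)\big).
\end{equation}
If $s<0$ and $s\leq d-2$, then also
\begin{equation}\label{eq:QW}
\cQ(\eta)\leq CW_2^2(\rho,r).
\end{equation}
The constants depend only on $d,s,\Lambda$ and $\|r\|_\infty$.
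\end{prop}

\begin{proof}
We have $g_s(z)=\mathrm{const}+c\int_0^\infty p^{s/2-1}(e^{-p|z|^2}-e^{-p})\diff p$ with $c>0$. Since $\eta(\R^d)=0$, this gives the classical formula
\[
\cQ(\eta)=c\int|\zeta|^{s-d}|\hat\eta(\zeta)|^2\diff\zeta\geq0.
\]

\underline{Step 1: the case $s\geq d-2$.} Let $\sigma=(d-s)/2\in(0,1]$. Put $[\varphi]^2=\iint|\varphi(x)-\varphi(y)|^2|z|^{-d-2\sigma}\diff x\diff y$ if $\sigma<1$, and $[\varphi]^2=\int|\nabla\varphi|^2\diff x$ if $\sigma=1$. In both cases $[\varphi]^2$ is a multiple of $\int|\zeta|^{2\sigma}|\hat\varphi|^2\diff\zeta$. By duality,
\[
\cQ(\eta)=c\sup\Big\{\Big(\int\varphi\diff\eta\Big)^2:\ \varphi\text{ Lipschitz with compact support},\ [\varphi]\leq1\Big\}.
\]
For small $|\eps|$, the map $R_\eps=\id+\eps v$ is a bi-Lipschitz homeomorphism of $\R^d$. A change of variables gives $[\varphi\circ R_\eps]^2\leq(1+C\Lambda|\eps|)[\varphi]^2$. Therefore
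\[
\cQ\big((R_\eps)_\#\eta\big)\leq(1+C\Lambda|\eps|)\cQ(\eta).
\]
By dominated convergence, the left-hand side has derivative $\iint H\diff\eta\diff\eta$ at $\eps=0$. Both signs of $\eps$ are allowed, so \eqref{eq:comm} follows.

\underline{Step 2: the case $s<d-2$.} Here
\[
\sup_x\int|x-y|^{-s-2}\diff r(y)\leq1+C\|r\|_\infty.
\]
Let $\pi$ be an optimal coupling of $\rho$ and $r$. Let $(x,y)$ and $(x',y')$ be independent with law $\pi$, and put $\delta=|x-y|$, $\delta'=|x'-y'|$. Then the function
\[
\mathcal B=(\delta^2+\delta'^2)|y-y'|^{-s-2}+\delta^2|x-y'|^{-s-2}+\delta'^2|y-x'|^{-s-2}
\]
satisfies $\iint\mathcal B\diff\pi\diff\pi\leq CW_2^2(\rho,r)$.

Let $L(x,x')$ be one of the following kernels: $H$ if $s\leq0$; $g_s(x-x')$ if $s<0$; or $s\Lambda g_s(x-x')\pm H$ if $s>0$. In each case $|L(x,x')|\leq C|x-x'|^{-s}$, and in the last case $L\geq0$. We have
\[
\iint L\diff\eta\diff\eta=\iint\mathcal L\diff\pi\diff\pi,\qquad\mathcal L=L(x,x')-L(x,y')-L(y,x')+L(y,y').
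\]

Suppose first that $\delta+\delta'\leq\frac12|y-y'|$. The mixed derivative $\nabla_x\nabla_{x'}L$ contains at most first derivatives of $v$, and it is bounded by $C|x-x'|^{-s-2}$. Integrating it over the product of the segments $[y,x]$ and $[y',x']$ gives
\[
|\mathcal L|\leq C\delta\delta'|y-y'|^{-s-2}\leq C\mathcal B.
\]
For nonsmooth $v$, the same bound follows by mollification.

Suppose next that $|y-y'|<2(\delta+\delta')$. If $s\leq0$, all four distances in $\mathcal L$ are at most $3(\delta+\delta')$. Since $s+2>0$, we get $|\mathcal L|\leq C(\delta+\delta')^{-s}\leq C\mathcal B$.

If $s>0$, the positivity of $L$ gives $\mathcal L\geq-C|x-y'|^{-s}-C|y-x'|^{-s}$. When $|x-y'|<\delta$, we have $|x-y'|^{-s}\leq\delta^2|x-y'|^{-s-2}\leq\mathcal B$. Otherwise $|y-y'|\leq2|x-y'|$, and so $|x-y'|^{-s}\leq C|y-y'|^{-s}\leq C\mathcal B$. The other term is symmetric. Hence $\mathcal L\geq-C\mathcal B$.

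Integration proves \eqref{eq:comm} for $s<d-2$, and also \eqref{eq:QW} if in addition $s<0$.

\underline{Step 3: the endpoint of \eqref{eq:QW}.} There remains the case $d=1$, $s=-1$. We keep the notation of Step 2, with $L=-|x-x'|$. Then $\mathcal L=0$ unless $|y-y'|<\delta+\delta'$, and always $|\mathcal L|\leq2\min(\delta,\delta')$. By symmetry,
\[
\cQ(\eta)\leq4\iint\delta\,\mathbf 1_{|y-y'|<2\delta}\diff\pi\diff\pi\leq16\|r\|_\infty W_2^2(\rho,r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ws}]
We use the splitting \eqref{eq:Kws} and write
\[
\eta_t=\rho_t-r_t,\qquad\cR=\|w-\varpi\|_{\rho_t}^2+A,\qquad\cD=\|u-v\|^2_{\rho_t}+B.
\]
By \eqref{eq:energy} with $t_1=0$, we have $\cH\in L^\infty(0,T)$ and $\cD\in L^1(0,T)$. Let $Y_t$ be the flow of $v$. It is bi-Lipschitz, and $r_t=(Y_t)_\#r_0$.

\underline{Step 1: the desired velocity.} By the definition of $A$,
\[
\cR=\|w_0\|_{\rho_0}^2-2\int w\cdot\varpi\diff\rho_t+\int|\varpi|^2\diff\rho_t.
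\]
Let $\varpi^\eps$ be a spatial mollification of $\varpi$. By \eqref{eq:strong}, it is of class $C^1$ and $|\partial_t\varpi^\eps+(v\cdot\nabla)\varpi^\eps|\leq C\Lambda^2\eps$ everywhere. Test \eqref{eq:mass} with $|\varpi^\eps|^2$ and \eqref{eq:mom} with $-2\varpi^\eps$. The sum of the right-hand sides is
\[
-2\int_0^t\Big(\int(w-\varpi^\eps)\otimes(u-v):\nabla\varpi^\eps\diff\rho_{t'}+\int\nabla\varpi^\eps:\diff\nu_{t'}\Big)\diff t'+O(\eps).
\]
We estimate it using $|\nabla\varpi^\eps|\leq\Lambda$ and \eqref{eq:defect}, and then let $\eps\to0$. This gives
\begin{equation}\label{eq:ws1}
\cR(t)\leq\cR(0)+2\Lambda\int_0^t\sqrt{\cR\cD}\diff t'.
\end{equation}

\underline{Step 2: the Wasserstein distance.} Let $Z$ be the path from Proposition \ref{prop:super}. Couple $Z_{t_1}$ optimally with $r_{t_1}$, and move the second point by the flow of $v$. Gr\"onwall's inequality yields
\[
W_2(\rho_{t_2},r_{t_2})\leq e^{\Lambda(t_2-t_1)}\Big(W_2(\rho_{t_1},r_{t_1})+\int_{t_1}^{t_2}\|u-v\|_{\rho_t}\diff t\Big).
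\]
The function $t\mapsto W_2(\rho_t,r_t)$ is absolutely continuous, and by this estimate its derivative is at most $\Lambda W_2(\rho_t,r_t)+\sqrt\cD$. Hence
\begin{equation}\label{eq:ws2}
W_2^2(\rho_t,r_t)\leq W_2^2(\rho_0,r_0)+C\int_0^t\big(\cH+\sqrt{\cH\cD}\big)\diff t'.
\end{equation}

\underline{Step 3: the interaction energy.} Let $H$ be as in Proposition \ref{prop:comm}, for the field $v(t,\cdot)$. Put
\[
U=K_1\star r,\qquad q(t,x)=\kappa\int H(x,y)\diff r_t(y).
\]
If $\kappa=0$, these functions and all terms containing $\kappa$ are zero. Otherwise $r$ is bounded and $s<d$, so $U$ and $q$ are continuous and grow at most quadratically. By \eqref{eq:strong}, $\nabla U=\varpi-v-\nabla K_0\star r$ is continuous and grows at most linearly.

We may differentiate $U(t,Y_t(x))=\int K_1(Y_t(x)-Y_t(y))\diff r_0(y)$ under the integral, because $|H(Y_t(x),Y_t(y))|\leq C|x-y|^{-s}$. It follows that $U\in C^1$ and $\partial_tU+v\cdot\nabla U=q$. Thus $U$ is an admissible test function in \eqref{eq:mass}, and
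\[
\frac{\diff}{\diff t}\int U\diff\rho_t=\int\nabla U\cdot(u-v)\diff\rho_t+\kappa\iint H\diff\rho_t\diff r_t.
\]
The same differentiation along the flow, and \eqref{eq:offset} with $\xi=v(t,\cdot)$, give
\[
\frac{\diff}{\diff t}\cE(r_t)=\frac\kappa2\iint H\diff r_t\diff r_t,\qquad\int F\cdot v\diff\rho_t=\frac\kappa2\iint H\diff\rho_t\diff\rho_t.
\]
Since $\cE(\eta_t)=\cE(\rho_t)-\int U\diff\rho_t+\cE(r_t)$, these identities and \eqref{eq:energy} yield
\[
\cE(\eta_t)\leq\cE(\eta_0)+\int_0^t\Big(\int(F-\nabla U)\cdot(u-v)\diff\rho-\frac B2+\tr\nu(\R^d)+\frac\kappa2\iint H\diff\eta\diff\eta\Big)\diff t'.
\]
Now
\[
F-\nabla U=-(u-v)+(w-\varpi)-\nabla K_0\star\eta,\qquad|\nabla K_0\star\eta|\leq\|D^2K_0\|_\infty W_2(\rho,r),
\]
and $|\tr\nu(\R^d)|\leq\sqrt{dAB}$. Together with \eqref{eq:comm}, this gives
\begin{equation}\label{eq:ws3}
\cE(\eta_t)+\frac12\int_0^t\cD\diff t'\leq\cE(\eta_0)+C\int_0^t\big(\cH+\sqrt{\cH\cD}\big)\diff t'.
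\end{equation}

\underline{Step 4: conclusion.} If $\kappa\geq0$, then $\cE(\eta_t)\geq0$. If $\kappa<0$, then $|\cE(\eta_t)|\leq CW_2^2(\rho_t,r_t)$ by \eqref{eq:QW}. In both cases there is $C_*\geq1$ such that
\[
\cH\leq\cR+\cE(\eta_t)+C_*W_2^2(\rho_t,r_t)\leq C_*\cH.
\]
Add \eqref{eq:ws1}, \eqref{eq:ws3} and $C_*$ times \eqref{eq:ws2}. By Young's inequality,
\[
\cH(t)+\frac14\int_0^t\cD\diff t'\leq C_*\cH(0)+C\int_0^t\cH\diff t'.
\]
Gr\"onwall's lemma completes the proof.
\end{proof}

\appendix
\section{Existence of discrete solutions}\label{App}

We prove Proposition \ref{prop:scheme}. Assume inductively that $X^n\in L^2(\PP)$ and $\cE(\rho^n)<\infty$. Completing the square gives
\[
\Phi_n(h,Y)=\frac1{2h}\|Y-X^n-hb^n\|^2+\cE(\Law Y)-\frac h2\|b^n\|^2.
\]
Since $\cE\geq0$ and $\Phi_n(h,X^n)=\cE(\rho^n)$, a minimising sequence is bounded in $L^2(\PP)$. The joint laws of $(\omega,X^n,Y)$ are therefore tight. The vector $b^n$ is a continuous function of $(\omega,X^n)$, and $K_1$ is nonnegative and lower semicontinuous. So $\Phi_n(h,\cdot)$ is lower semicontinuous under weak convergence of the joint laws, and a minimiser exists. Its energy is finite.

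Let $Y$ be a minimiser and let $\xi$ be Lipschitz. For small $|\eps|$, the vector $z_\eps=z+\eps(\xi(x)-\xi(y))$ satisfies $|z|/2\leq|z_\eps|\leq2|z|$. Hence $|\xi(x)-\xi(y)||\nabla K_1(z_\eps)|$ is bounded by $C$ in case (A), and by $C|z|^{-s}$ in case (B). These bounds are integrable. By dominated convergence,
\[
\frac{\diff}{\diff\eps}\Big|_{\eps=0}\cE\big(\Law(Y+\eps\xi(Y))\big)=\cF[\Law Y](\xi).
\]
Equation \eqref{eq:EL} now states that the derivative of $\Phi_n(h,Y+\eps\xi(Y))$ vanishes at $\eps=0$. This proves (1).

For (2) we use De Giorgi's variational interpolation \cite[Chapter 3]{AGS}. The function $\varphi(h)=\min\Phi_n(h,\cdot)$ is nonincreasing and at most $\cE(\rho^n)$. Suppose that it is differentiable at $h\in(0,\tau)$, and let $Y$ be a minimiser for this $h$. The nonnegative function $\Phi_n(\cdot,Y)-\varphi$ vanishes at $h$, so
\[
\varphi'(h)=-\frac{\|Y-X^n\|^2}{2h^2}.
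\]
Set $G_n=\sqrt{-2\varphi'}$. By monotonicity,
\[
\frac12\int_0^\tau G_n^2\diff h\leq\varphi(0+)-\varphi(\tau)\leq\cE(\rho^n)-\Phi_n(\tau,X^{n+1}),
\]
which is \eqref{eq:DG}.

Finally, consider the one-dimensional scheme restricted to nondecreasing $Y\in L^2(0,1)$. Minimisers exist by Helly's selection theorem and Fatou's lemma. The competitors $X^n$ and $Y+\eps\xi(Y)$, for small $|\eps|$, are nondecreasing. The rest of the proof is unchanged.

\end{document}
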